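\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry,amsmath,amssymb,amsthm,microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\vol}{vol}

\title{On the structure of sets with finite Helly numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{Helly number} $H(S)$ of a set $S\subseteq\R^d$ is the least $N$ such that every finite family of convex sets with no common point in $S$ has at most $N$ members with no common point in $S$. By Doignon's theorem, it is finite for lattices. It is therefore bounded for unions of boundedly many \emph{convex progressions} of bounded rank, that is, affine images of the lattice points in convex sets of bounded dimension.

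We prove a converse. If $S$ is finite and $H(S\times\Z^3)\le k$, then $S$ differs in at most $\eps|S|$ points from a union of convex progressions whose number and rank are bounded in terms of $k$ and $\eps$ alone. Nothing is assumed about the dimension or the density of $S$.

We also obtain a dichotomy for product sets. If $A\subseteq\Z$ and $H(A^d)$ is finite for all $d$, then either $A$ has at most $N^{o(1)}$ elements in every interval of length $N$, or $A$ has the above structure in every interval. For sets of positive density, finiteness of $H(A^3)$ already forces almost periodicity, while finiteness of $H(A^2)$ does not.
\end{abstract}

\section{Introduction}

By \emph{Helly's theorem}, a finite family of convex sets in $\R^d$ has a common point as soon as any $d+1$ or fewer of its members do. Integer programming calls for versions in which the common point has to belong to a prescribed set; see the survey~\cite{ADS}.

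For $S\subseteq\R^d$, the \emph{Helly number} $H(S)$ is the least positive integer $N$ with the following property: whenever the intersection of a finite family of convex sets misses $S$, so does the intersection of some $N$ or fewer of its members. We put $H(S)=\infty$ if there is no such $N$. The basic example is \emph{Doignon's theorem} $H(\Z^d)=2^d$~\cite{Doignon}, found also by Bell~\cite{Bell} and Scarf~\cite{Scarf}.

Two simple rules produce further examples. Say that $S'$ is \emph{derived} from $S$ if $S'=\pi(S\cap K)$ for an affine map $\pi$ and a convex set $K$. Then
\begin{equation}\label{eq-rules}
H(S')\le H(S)\qquad\text{and}\qquad H(S_1\cup S_2)\le H(S_1)+H(S_2).
\end{equation}
For the first inequality, replace each member $F$ of a family by $K\cap\pi^{-1}(F)$. For the second, unite two subfamilies whose intersections miss $S_1$ and $S_2$, respectively; compare~\cite{Dillon21}. Hence a finite union of sets derived from lattices has a finite Helly number, and so do all its Cartesian powers. This class includes the crystals and the cut-and-project sets with convex windows studied by Garber~\cite{Garber}.

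Call $S$ \emph{discrete} if all its bounded subsets are finite. A polytope with vertices in $S$ is \emph{empty in $S$} if it contains no other point of $S$.

\begin{proposition}[Hoffman~\cite{Hoffman}]\label{prop-hoffman}
For a discrete set $S$, the number $H(S)$ is the supremum of the numbers of vertices of the polytopes that are empty in $S$.
\end{proposition}

Much of the recent work concerns product sets $A^d$. Dillon~\cite{Dillon21} showed that $H(A^2)=\infty$ if $A$ is the set of values of a polynomial of degree at least two, and also for a certain set of integers with bounded gaps. Later~\cite{Dillon24} he used the Maynard--Tao theorem to prove the same for the primes, as conjectured by De Loera, La Haye, Oliveros, and Rold\'an-Pensado~\cite{DLOR}. In contrast, Ambrus, Balko, Frankl, Jung, and Nasz\'odi~\cite{ABFJN} proved that the exponential lattices $\{\alpha^n\colon n\ge0\}^2$ with $\alpha>1$ have finite Helly numbers, although the grid of Fibonacci numbers does not. Their bounds were improved by Arun and Dillon~\cite{AD}. These results treat one family of sets at a time, and they lead to the following inverse question.

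\begin{problem}\label{prob}
What does a Helly-type theorem for a set imply about its structure? In particular, for which $A\subseteq\Z$ is $H(A^d)$ finite for all $d$?
\end{problem}

Finiteness of a single Helly number says little. Every subset of the line has Helly number at most $2$, and every subset of $\Z^2$ containing $(2\Z+1)^2$ has a finite Helly number; see Section~\ref{sec-three}. It is thus natural to ask that the Helly-type theorem survive products. Adding real coordinates imposes no restriction, since $H(S\times\R^m)\le(m+1)H(S)$ for closed sets $S$~\cite{AW}. Products of discrete sets were considered by Conforti and Di Summa~\cite{CD}.

In this paper we show that adding three \emph{integer} coordinates is very restrictive: up to a small proportion of the points, the only Helly-type theorems that survive are those obtained from Doignon's theorem by the rules~\eqref{eq-rules}. We then answer Problem~\ref{prob}, in the same approximate sense, for all sets of integers that are not of subpolynomial growth. We know of no earlier inverse theorem of this kind for Helly numbers.

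\section{Our results}

A \emph{convex progression of rank $r$} is a set $\varphi(K\cap\Z^r)$, where $K\subseteq\R^r$ is bounded and convex and $\varphi\colon\R^r\to\R^d$ is affine. A finite set $S$ is \emph{$(M,\eps)$-lattice-like} if there is a union $S^*$ of at most $M$ convex progressions of rank at most $M$ with $|S\triangle S^*|\le\eps|S|$. A discrete set $S$ is \emph{lattice-like} if for every $\eps>0$ there is an $M$ such that $S\cap K$ is $(M,\eps)$-lattice-like for all bounded convex sets $K$.

By~\eqref{eq-rules}, a union $S^*$ as above satisfies $H(S^*\times\Z^3)\le M2^{M+3}$. Our main result is the converse.

\begin{theorem}\label{thm-inverse}
For every positive integer $k$ and every $\eps>0$ there is an $M$ such that, in every dimension $d$, each finite set $S\subseteq\R^d$ with $H(S\times\Z^3)\le k$ is $(M,\eps)$-lattice-like. In particular, each discrete set $S$ with $H(S\times\Z^3)<\infty$ is lattice-like.
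\end{theorem}

The hypothesis tolerates rather arbitrary small perturbations. If $F\subseteq\Z$ contains no arithmetic progression of length $\ell$, then $H((\Z\setminus F)\times\Z^3)\le(\ell+1)^4$. Indeed, a polytope with more vertices has two that are congruent modulo $\ell+1$, and the segment between them contains another point of the set. This explains the error term, and it also explains why Szemer\'edi's theorem enters the proof.

Next, the integers in Theorem~\ref{thm-inverse} can be replaced by any set of polynomial growth. The \emph{additive energy} $E(S)$ of a finite set $S$ is the number of solutions of $x_1+x_2=x_3+x_4$ in $S$. It is at most $|S|^3$. Below, $J$ denotes a finite interval of integers.

\begin{theorem}\label{thm-growth}
Let $0<\gamma\le1$ and $r=\lceil6/\gamma\rceil$, and let $A\subseteq\Z$ satisfy $|A\cap J|\ge|J|^\gamma$ for arbitrarily long intervals $J$. If $S\subseteq\R^d$ is discrete and $H(S\times A^{3r})<\infty$, then $S$ is lattice-like. Moreover, there is a $c>0$ such that $E(S\cap K)\ge c|S\cap K|^3$ for all bounded convex sets $K$.
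\end{theorem}

Taking $S=A$, we get a dichotomy for product sets.

\begin{corollary}\label{cor-dichotomy}
Let $A\subseteq\Z$ and suppose that $H(A^d)$ is finite for every $d$. Then $\max_{|J|=N}|A\cap J|\le N^{o(1)}$ as $N\to\infty$, or $A$ is lattice-like.
\end{corollary}

Theorem~\ref{thm-growth} also rules out Helly-type theorems by counting alone, without the construction of any polytope.

\begin{corollary}\label{cor-examples}
Let $A$ be any subset of the primes of positive upper relative density, or the set of nonnegative integers with no digit $2$ in base $3$. Then $H(A^d)=\infty$ for all sufficiently large $d$.
\end{corollary}

For the set of all primes, Dillon's planar result~\cite{Dillon24} is stronger, but the proof here needs no information about small gaps between primes.

For dense sets we determine the first dimension in which structure appears. We write $e(x)=e^{2\pi ix}$. A \emph{trigonometric polynomial of size $M$} on $\Z^r$ is a sum of at most $M$ terms $c_je(\beta_j\cdot z)$ with $|c_j|\le1$ and $\beta_j\in\R^r$. Call $A\subseteq\Z$ \emph{almost periodic} if for every $\eps>0$ there is an $M$ such that each interval $J$ admits a trigonometric polynomial $p$ of size $M$ with $\sum_{n\in J}|1_A(n)-p(n)|^2\le\eps|J|$.

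\begin{theorem}\label{thm-three}
Let $A\subseteq\Z$ contain arbitrarily long arithmetic progressions. If $H(A^3)$ is finite, then $A$ is almost periodic. On the other hand, there is a set $A\supseteq2\Z+1$ for which $H(A^2)$ and $H(A\times\Z)$ are finite, but which is neither almost periodic nor lattice-like.
\end{theorem}

By Szemer\'edi's theorem, the first part applies to all sets of positive upper density. It gives, for instance, $H(A^3)=\infty$ for $A=\{n\colon\{\sqrt2n^2\}<1/2\}$. The second part shows that $\Z^3$ cannot be replaced by $\Z$ in Theorem~\ref{thm-inverse}.

Our last result complements the finiteness theorem of~\cite{ABFJN}. When the gaps of a set tend to infinity, exponential growth is necessary already in the plane.

\begin{proposition}\label{prop-gaps}
Let $A=\{a_1<a_2<\cdots\}\subseteq\R$ satisfy $a_{n+1}-a_n\to\infty$. If $H(A^2)$ is finite, then $\liminf a_{n+1}/a_n>1$.
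\end{proposition}

The proof of Theorem~\ref{thm-inverse} rests on the structure theory of Host--Kra and Ziegler and on the theorems of Balog--Szemer\'edi--Gowers and Freiman. Its central step, Proposition~\ref{prop-torus}, is similar in spirit to the arithmetic regularity lemmas for sets of bounded VC-dimension~\cite{CPT,Sisask}, which forbid configurations of a different kind. Host--Kra theory has also been used by Fr\k{a}czyk and Machado~\cite{FM} to classify $\mathrm{ASL}_d(\Z)$-invariant random subsets of $\Z^d$. We do not use these results.

\subsubsection*{Open problems}
Our proof gives no explicit bound on $M$, and we do not know whether $\Z^2$ suffices in Theorem~\ref{thm-inverse}.

Corollary~\ref{cor-dichotomy} does not classify the sets of subpolynomial growth. In particular, we do not address the Helly numbers of exponential lattices in higher dimensions, asked about in~\cite{ABFJN,AD,Dillon24}. It would be interesting to know whether the two alternatives can be sharpened to polylogarithmic growth and positive upper Banach density, and whether the corollary extends to uniformly discrete sets of reals.

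\section{Proof of Theorem~\ref{thm-inverse}}\label{sec-inverse}

We first turn a bound on the Helly number into a forbidden configuration. We then show that a subset of a torus without this configuration is essentially determined by boundedly many Fourier coefficients. Finally, we use this fact twice: to prove that $S$ has large additive energy, and to describe $S$ inside the progressions supplied by Freiman's theorem. We write $\T=\R/\Z$, and we may assume $k\ge3$ and $\eps\le1$ throughout.

\subsection{A forbidden polygon}

Let
\[
V_k=\left\{\left(s,\tbinom s2\right)\colon s=0,\dots,k\right\},\qquad Q_k=\conv(V_k)\cap\Z^2,\qquad I_k=Q_k\setminus V_k .
\]
The polynomial $q(s,t)=2t-s(s-1)$ vanishes on $V_k$ and is positive on the rest of $\conv(V_k)$.

An \emph{affine map} from $\Z^2$ to an abelian group is a map $f(s,t)=x+sa+tb$. A subset $B$ of the group is \emph{$k$-filled} if every affine map $f$ with $f(V_k)\subseteq B$ satisfies $f(w)\in B$ for some $w\in I_k$. The property is preserved by taking preimages under affine maps. In $\R^m$ and $\Z^m$, it is also preserved by intersecting with convex sets.

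\begin{lemma}\label{lem-filled}
Let $Z\subseteq\Z^2$ contain $z+gV_k$ for some $z\in\Z^2$ and some integer $g\ge1$. Let $S\subseteq\R^d$ satisfy $H(S\times Z)\le k$. Then $\pi(S)+K$ is $2gk$-filled for every affine map $\pi\colon\R^d\to\R^m$ and every convex set $K\subseteq\R^m$.
\end{lemma}
\begin{proof}
The linear map $\rho(s,t)=(2gs,\,4g^2t+g(2g-1)s)$ sends $\frac1g\Z^2$ into $\Z^2$ and satisfies $q\circ\rho=4g^2q$. In particular, $\rho(V_k)\subseteq V_{2gk}$.

Put $B=\pi(S)+K$. Let $f$ be an affine map with $f(V_{2gk})\subseteq B$, extended to $\R^2$, and let $f'(y)=f(\rho((y-z)/g))$. The set $Y=\{y\in Z\colon f'(y)\in B\}$ is a projection of the intersection of $S\times Z$ with the convex set $\{(x,y)\colon f'(y)-\pi(x)\in K\}$. Thus $H(Y)\le k$. Since $Y$ contains the $k+1$ points of $z+gV_k$, Proposition~\ref{prop-hoffman} gives another point $y\in Y$ in their convex hull. The point $w=\rho((y-z)/g)$ lies in $Q_{2gk}$ and has $q(w)>0$. Hence $w\in I_{2gk}$ and $f(w)\in B$.
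\end{proof}

\begin{lemma}\label{lem-lift}
Let $f\colon\Z^2\to\R^m$ be affine with $f(V_k)\subseteq\Z^m+[0,1/4)^m$. Then $f=f_0+f_1$, where $f_0$ and $f_1$ are affine, $f_0(\Z^2)\subseteq\Z^m$, and $f_1(Q_k)\subseteq[0,1/4)^m$.
\end{lemma}
\begin{proof}
We may assume $m=1$. For $0\le s\le k$, let $y_s\in[0,1/4)$ be the fractional part of $f(s,\binom s2)$. The numbers $y_{s+3}-3y_{s+2}+3y_{s+1}-y_s$ are integers of absolute value less than $1$, so they vanish. Therefore $y_s=f_1(s,\binom s2)$ for an affine map $f_1$, and $f_1(Q_k)\subseteq[0,1/4)$ by convexity. The map $f-f_1$ takes integer values at $(0,0)$, $(1,0)$, and $(2,1)$, and hence on all of $\Z^2$.
\end{proof}

Every affine map to $\T^m$ lifts to $\R^m$. So Lemma~\ref{lem-lift} shows that a $k$-filled subset of a translate of $[0,1/4)^m$ has a $k$-filled image in $\T^m$.

\subsection{Filled sets in ergodic systems}

Let $T$ be an invertible ergodic measure-preserving transformation of a standard probability space $(\Omega,\mu)$. For bounded measurable functions $f_0,\dots,f_\ell$, put
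\[
\Lambda(f_0,\dots,f_\ell)=\lim_{N\to\infty}\frac1N\sum_{n=1}^N\int\prod_{i=0}^\ell f_i(T^{in}x)\,d\mu(x).
\]
We use the following known facts; the book~\cite{HKbook} is a general reference.

\begin{enumerate}
\item[(F1)] The limit exists~\cite{HK,Z07}, and $\Lambda(1_W,\dots,1_W)>0$ whenever $\mu(W)>0$~\cite{Furstenberg}.
\item[(F2)] There are factors $\cZ_1\subseteq\cZ_2\subseteq\cdots$ such that $\Lambda(f_0,\dots,f_\ell)$ does not change when each $f_i$ is replaced by $\E(f_i\mid\cZ_\ell)$. Here $\cZ_1$ is the \emph{Kronecker factor}, whose $L^2$-space is spanned by the eigenfunctions of $T$, and $\cZ_j$ is an inverse limit of $j$-step nilsystems~\cite{HK,Z07}.
\item[(F3)] For $j\ge2$, the system $\cZ_j$ is an extension of $\cZ_{j-1}$ by a compact \emph{connected} metrizable abelian group $U$~\cite{HK}. In particular, $U$ acts on $\cZ_j$ by measure-preserving maps $x\mapsto x+u$, and the $U$-invariant sets are exactly those of $\cZ_{j-1}$.
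\item[(F4)] Let $\ell\ge j\ge2$, let $u_1,u_2\in U$, and let $f_0,\dots,f_\ell$ be bounded measurable functions on $\cZ_j$. Then $\Lambda(f_0,\dots,f_\ell)$ does not change when each $f_i(x)$ is replaced by $f_i(x+iu_1+i^2u_2)$.
\end{enumerate}

Fact (F4) comes from Ziegler's limit formula~\cite{Z05}; see~\cite[Section~5]{BHK} for groups that need not be connected. Suppose first that $\cZ_j$ is a nilsystem $G/\Gamma$, where $G$ is generated by its identity component and the element defining $T$. Let $G=G_1\supseteq G_2\supseteq\cdots$ be the lower central series. The formula states that
\[
\Lambda(f_0,\dots,f_\ell)=\int\prod_{i=0}^\ell f_i\Bigl(g_0\,g_1^{\binom i1}g_2^{\binom i2}\cdots g_\ell^{\binom i\ell}\,\Gamma\Bigr),
\]
where $g_0$ runs over $G/\Gamma$ and $g_m$ over $G_m/(G_m\cap\Gamma)$, with Haar measures. The group $U$ acts through the central subgroup $G_j\subseteq G_2$, and multiplying $g_1$ and $g_2$ by elements of $G_j$ does not change the integral. As $i^2=\binom i1+2\binom i2$, this is (F4). In general, $\cZ_j$ is an inverse limit of such nilsystems, on each of which $U$ acts through the corresponding group $G_j$~\cite{HK,HKbook}, and (F4) follows by approximation in $L^1$.

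\begin{proposition}\label{prop-ergodic}
Let $W\subseteq\Omega$ be measurable, and suppose that $\{n\in\Z\colon T^nx\in W\}$ is $k$-filled for almost every $x$. Then $W$ is measurable with respect to the Kronecker factor.
\end{proposition}
\begin{proof}
For an integer $L>k$, the map $\iota_L(s,t)=s+Lt$ is injective and nonnegative on $Q_k$. Let $\ell_L$ be its maximum there. For functions $f$ and $g$, write $\Lambda_L(f,g)=\Lambda(f_0,\dots,f_{\ell_L})$, where $f_i=f$ for $i\in\iota_L(V_k)$, $f_i=g$ for $i\in\iota_L(I_k)$, and $f_i=1$ otherwise. Applying the hypothesis to the affine maps $n\iota_L$, we get
\begin{equation}\label{eq-zero}
\Lambda_L(1_W,1-1_W)=0\qquad\text{for every }L>k.
\end{equation}

Take $L=k+1$, $\ell=\ell_L$, and $F=\E(1_W\mid\cZ_\ell)$. By (F2), we have $\Lambda_L(F,1-F)=0$. By (F1), the set $\{\delta\le F\le1-\delta\}$ is then null for every $\delta>0$. Thus $F=1_W$, so $W$ is $\cZ_\ell$-measurable.

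It now suffices to show that if $W$ is $\cZ_j$-measurable with $j\ge2$, then it is $\cZ_{j-1}$-measurable. Suppose not. We work in $\cZ_j$ with the group $U$ from (F3). Let $m$ be the maximum of $q$ on $Q_k$. We claim that, for some $c\in U$, the set
\[
W'=\{y\in W\colon y+c,\;y+2c,\;\dots,\;y+mc\notin W\}
\]
has positive measure.

The set $W^*=\{\E(1_W\mid\cZ_{j-1})>0\}$ is $U$-invariant and contains $W$ up to a null set, and $D=W^*\setminus W$ has positive measure. The dual group of $U$ is countable and torsion-free, so almost every $c\in U$ generates a dense subgroup. Translation is continuous in $L^1$, so we can choose such a $c$ close enough to $0$ that $D'=\{x\colon x+c,\dots,x+mc\in D\}$ has positive measure. Note that $D'\subseteq W^*$. Every set invariant under $c$ is $U$-invariant. Hence the ergodic theorem shows that for almost every $x\in W^*$ there is an $i\ge0$ with $x-ic\in W$. If $x\in D'$ and $i$ is minimal, then $x-ic\in W'$. So countably many translates of $W'$ cover almost all of $D'$, which proves the claim.

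Put $W_w=W$ for $w\in V_k$, and let $W_w$ be the complement of $W$ for $w\in I_k$. For $(u_w)_{w\in Q_k}$ in $U^{Q_k}$, consider the set
\begin{equation}\label{eq-set}
W''=\{y\colon y+u_w\in W_w\text{ for all }w\in Q_k\}.
\end{equation}
If $u_w=q(w)c$ for all $w$, then $W''\supseteq W'$. By continuity of translation, $W''$ has positive measure whenever each $u_w$ is sufficiently close to $q(w)c$.

As $L\to\infty$, the image of the Haar measure of $U^2$ under the map
\[
(u_1,u_2)\mapsto(u_1,\;Lu_1,\;u_2,\;Lu_2,\;L^2u_2)
\]
converges weakly to the Haar measure of $U^5$. Indeed, a nontrivial character $(\chi_1,\dots,\chi_5)$ has integral zero unless $\chi_1+L\chi_2=0$ and $\chi_3+L\chi_4+L^2\chi_5=0$, and this happens for at most two values of $L$, since the dual group is torsion-free. For large $L$ we can thus make the above vector as close to $(c,2c,-c,0,0)$ as we like. For $w=(s,t)\in Q_k$, the element
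\[
u_w=\iota_L(w)u_1+\iota_L(w)^2u_2=su_1+t(Lu_1)+s^2u_2+2st(Lu_2)+t^2(L^2u_2)
\]
is then close to $(s+2t-s^2)c=q(w)c$. So the set~\eqref{eq-set} has positive measure, and (F4) and (F1) give
\[
\Lambda_L(1_W,1-1_W)\ge\Lambda(1_{W''},\dots,1_{W''})>0.
\]
This contradicts~\eqref{eq-zero}.
\end{proof}

\subsection{Filled sets in tori and boxes}

We now deduce a uniform statement about Fourier coefficients.

\begin{proposition}\label{prop-torus}
For all $k$ and $\eps>0$ there is a $\delta>0$ such that, for every $m$, each $k$-filled Borel set $B\subseteq\T^m$ satisfies
\[
\sum_{\xi\colon|\widehat{1_B}(\xi)|<\delta}|\widehat{1_B}(\xi)|^2\le\eps .
\]
\end{proposition}
\begin{proof}
We first show that there is a $\tau=\tau(k,\eps)\in(0,1)$ such that
\begin{equation}\label{eq-dual}
\int_Bf\le\frac\eps2\quad\text{for every Borel function $f\colon\T^m\to[-1,1]$ with $\sup|\widehat f|\le\tau$.}
\end{equation}
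Otherwise there are $k$-filled sets $B_\nu\subseteq\T^{m_\nu}$ and functions $f_\nu\colon\T^{m_\nu}\to[-1,1]$ with $\sup|\widehat{f_\nu}|\to0$ and $\int_{B_\nu}f_\nu>\eps/2$.

Fix an irrational number $\alpha$. Choose $x,a,b\in\T^{m_\nu}$ and $\omega\in[0,1)$ uniformly and independently, and for $i\in\Z$ put
\[
n_i=\lfloor i\alpha+\omega\rfloor,\qquad z_i=x+ia+n_ib.
\]
Let $(Y_i,F_i)=(1_{B_\nu}(z_i),f_\nu(z_i))$ if $\{i\alpha+\omega\}<1/4$, and let $(Y_i,F_i)=(0,0)$ otherwise. This process is stationary, as the shift is induced by the measure-preserving map $(x,a,b,\omega)\mapsto(z_1,a,b,\{\alpha+\omega\})$. Passing to a subsequence, we may assume that its laws $\mu_\nu$ on $(\{0,1\}\times[-1,1])^\Z$ converge weakly to a shift-invariant measure $\mu$. Then
\begin{equation}\label{eq-corr}
\int Y_0F_0\,d\mu\ge\eps/8.
\end{equation}

The set $\{i\colon Y_i=1\}$ is always $k$-filled. To see this, let $\phi\colon\Z^2\to\Z$ be affine with $Y_{\phi(v)}=1$ for all $v\in V_k$. Apply Lemma~\ref{lem-lift} to write $\alpha\phi+\omega=f_0+f_1$. For all $w\in Q_k$ we get $\{\phi(w)\alpha+\omega\}<1/4$ and $z_{\phi(w)}=x+\phi(w)a+f_0(w)b$. The last expression is affine in $w$, and $B_\nu$ is $k$-filled, so $Y_{\phi(w)}=1$ for some $w\in I_k$. Being $k$-filled is a closed condition on the sequence, so it also holds $\mu$-almost surely. By Proposition~\ref{prop-ergodic}, the function $Y_0$ is measurable with respect to the Kronecker factor in almost every ergodic component of $\mu$.

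Now fix $h\ge1$. The ratio $n_h/h$ takes only two values, both rational, while $n_{h'}/h'\to\alpha$ uniformly in $\omega$. So $hn_{h'}-h'n_h\ne0$ for all large $h'$ and all $\omega$. Fix such an $h'$ and condition on $\omega$. The product $F_0F_hF_{h'}F_{h+h'}$ vanishes unless the four fractional parts involved are below $1/4$. In that case $n_{h+h'}=n_h+n_{h'}$, and the four points $z_i$ are $x$, $x+y$, $x+y'$, and $x+y+y'$, where $y=ha+n_hb$ and $y'=h'a+n_{h'}b$. Since the determinant is nonzero, $x,y,y'$ are independent and uniform. Therefore
\[
\Bigl|\int F_0F_hF_{h'}F_{h+h'}\,d\mu_\nu\Bigr|\le\sum_\xi|\widehat{f_\nu}(\xi)|^4\le\sup|\widehat{f_\nu}|^2\longrightarrow0 .
\]
Thus $\int F_0F_hF_{h'}F_{h+h'}\,d\mu=0$ for all large $h'$. Averaging over $h'$ and using the mean ergodic theorem, we see that $F_0F_h$ has integral zero in almost every ergodic component. This holds for every $h\ge1$, so the shifts of $F_0$ are pairwise orthogonal in almost every component. By Bessel's inequality, $F_0$ is then orthogonal to all eigenfunctions, and hence to $Y_0$. This contradicts~\eqref{eq-corr} and proves~\eqref{eq-dual}.

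Given $B$, let $\Xi=\{\xi\colon|\widehat{1_B}(\xi)|\ge\tau\}$, so that $|\Xi|\le\tau^{-2}$. By the pigeonhole principle, the symmetric set
\[
O=\{x\colon|e(\xi\cdot x)-1|\le\tau/2\text{ for all }\xi\in\Xi\}
\]
has measure at least some $v=v(\tau)>0$. Put $\kappa=1_O/\vol(O)$ and $f=1_B-1_B*\kappa*\kappa$. Then $|f|\le1$ and $\widehat f=\widehat{1_B}(1-\widehat\kappa^2)$. We have $0\le1-\widehat\kappa^2\le1$ everywhere and $1-\widehat\kappa^2\le\tau$ on $\Xi$, so $\sup|\widehat f|\le\tau$. By~\eqref{eq-dual} and Parseval's identity,
\[
\sum_{|\widehat{1_B}|<\delta}|\widehat{1_B}|^2\le\sum|\widehat{1_B}|^2(1-\widehat\kappa^2)+\delta^2\sum\widehat\kappa^2\le\frac\eps2+\frac{\delta^2}v .
\]
It remains to take $\delta^2=\eps v/2$.
\end{proof}

A \emph{box} is a set $\Pi=\prod_{i=1}^r\{0,\dots,N_i-1\}\subseteq\Z^r$.

\begin{corollary}\label{cor-box}
For all $k$, $r$, and $\eps>0$ there is an $M$ such that the following holds for every box $\Pi\subseteq\Z^r$ and every $k$-filled set $Y\subseteq\Pi$.
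\begin{enumerate}
\item[(a)] Some trigonometric polynomial $p$ of size $M$ satisfies $\sum_{z\in\Pi}|1_Y(z)-p(z)|^2\le\eps|\Pi|$.
\item[(b)] Some union $Y^*\subseteq\Pi$ of at most $M$ convex progressions of rank at most $M$ satisfies $|Y\triangle Y^*|\le\eps|\Pi|$.
\end{enumerate}
\end{corollary}
\begin{proof}
By Lemma~\ref{lem-lift}, the set $Y+[0,1/4)^r$ is $k$-filled in $\R^r$. Let $\Delta$ be the linear map dividing the $i$th coordinate by $4N_i$. Then $B=\Delta(Y+[0,1/4)^r)$ lies in $[0,1/4)^r$, so it is $k$-filled in $\T^r$. Apply Proposition~\ref{prop-torus} with $16^{-r}\eps$, and let $p_0$ be the sum of the at most $\delta^{-2}$ terms of the Fourier series of $1_B$ whose coefficients have modulus at least $\delta$. The set $\Delta(\Pi+[0,1/4)^r)$ has measure $16^{-r}$. Averaging over $y\in[0,1/4)^r$, we find a $y$ for which $p(z)=p_0(\Delta(z+y))$ satisfies (a).

For (b), apply (a) with $\eps/16$. Let $\beta_1,\dots,\beta_n$ be the frequencies of $p$, and put $D=\lceil8\pi n\rceil$. Partition $\Pi$ into at most $D^n$ cells according to the values $i_j=\lfloor D\{\beta_j\cdot z\}\rfloor$. On each cell, $p$ varies by at most $1/4$. Each cell is a convex progression of rank $r+n$, being the projection of
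\[
\{(z,y)\in\Pi\times\Z^n\colon i_j\le D(\beta_j\cdot z-y_j)<i_j+1\text{ for all }j\}.
\]
Let $Y^*$ be the union of the cells containing a point with $\operatorname{Re}p\ge1/2$. Then $|1_Y-p|\ge1/4$ on $Y\triangle Y^*$, and (b) follows.
\end{proof}

\subsection{Additive energy}

A sparse set can be $k$-filled simply because it contains no copy of $V_k$. To get around this, we build a dense set from many translates of a random projection of $S$. The idea is related to Ruzsa's modelling of a set in a small cyclic group; see~\cite{TV}.

A finite set $X\subseteq[0,1/8]$ is \emph{$C$-spread} if at most $C|X|$ ordered pairs $(y,y')\in X^2$ satisfy $|y-y'|\le1/|X|$. A finite set $S\subseteq\R^d$ is \emph{$(k,C)$-admissible} if there are arbitrarily large $C$-spread sets $X$ such that $\pi(S\times X)+K$ is $k$-filled for all affine maps $\pi$ and all convex sets $K$. Such a set $S$ is itself $k$-filled.

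\begin{lemma}\label{lem-energy}
For all $k$, $C\ge1$, and $\eps>0$ there is a $c>0$ with the following property. If $S$ is $(k,C)$-admissible and $S'\subseteq S$ has $|S'|\ge\eps|S|$, then $E(S')\ge c|S|^3$.
\end{lemma}
\begin{proof}
Let $n=|S|\ge1$ and $L=64C/\eps^2$. Choose $\theta\in\R^d$ uniformly from a cube around the origin so small that $|\theta\cdot x|\le1/32$ for all $x\in S$. For $\xi\in\Z$, put $\phi(\xi)=\sum_{x\in S'}e(-\xi\,\theta\cdot x)$. For every $u\ne0$ we have $\E\,e(\xi\,\theta\cdot u)\to0$ as $|\xi|\to\infty$. Hence there is an $R\ge1$ such that
\begin{equation}\label{eq-moments}
\E|\phi(\xi)|^2\le2n\quad\text{and}\quad\E|\phi(\xi)|^4\le2E(S')\qquad\text{for }|\xi|>R.
\end{equation}
Take a set $X$ from the definition of admissibility with $m=|X|\ge2R$. Put $\eta=1/(Lnm)$ and
\[
B=\{\theta\cdot x\colon x\in S\}+X+[0,\eta].
\]
This set is $k$-filled and lies in an interval of length less than $1/4$. We regard it as a $k$-filled subset of $\T$. Its measure is at most $1/L$.

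For $0<t\le1/m$, let $w_t=\sum_{y\in X}1_{[y,y+t]}$. Then $\int w_t=mt$, and $\int w_t^2\le Cmt$ because $X$ is $C$-spread. The function
\[
g(z)=\sum_{x\in S'}w_\eta(z-\theta\cdot x)
\]
vanishes outside $B$ and satisfies $\widehat g=\phi\,\widehat{w_\eta}$. Thus
\begin{equation}\label{eq-parseval}
\frac\eps L\le\int g=\int_Bg\le\sum_{\xi\in\Z}|\widehat g(\xi)|\,|\widehat{1_B}(\xi)|.
\end{equation}

First consider $|\xi|\le R$. As $R\le m/2$, the $\xi$th Fourier coefficient of $1_{[0,1/m]}$ has modulus at least $1/(2m)$, while that of $1_{[0,\eta]}$ has modulus at most $\eta$. So $|\widehat{w_\eta}(\xi)|\le2m\eta|\widehat{w_{1/m}}(\xi)|$, and
\[
\sum_{|\xi|\le R}|\widehat g(\xi)|^2\le4n^2m^2\eta^2C=\frac{4C}{L^2}.
\]
By the Cauchy--Schwarz inequality, these frequencies contribute at most $2\sqrt C\,L^{-3/2}=\eps/(4L)$ to~\eqref{eq-parseval}.

For the other frequencies, \eqref{eq-moments} and the bound $|\widehat{w_\eta}|\le m\eta$ give
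\[
\E\sum_{|\xi|>R}|\widehat g(\xi)|^2\le\frac{2C}L,\qquad
\E\sum_{|\xi|>R}|\widehat g(\xi)|^4\le\frac{2C\,E(S')}{(Ln)^3}.
\]
By Markov's inequality, we can fix $\theta$ so that both sums are at most three times these bounds. The first is then at most $1$ and the second at most $E(S')/n^3$. Let $\delta$ be given by Proposition~\ref{prop-torus} for $k$ and $(\eps/4L)^2$. The frequencies with $|\xi|>R$ and $|\widehat{1_B}(\xi)|<\delta$ contribute at most $\eps/(4L)$ to~\eqref{eq-parseval}. At most $\delta^{-2}$ frequencies remain, and therefore
\[
\frac\eps{2L}\le\delta^{-2}\left(\frac{E(S')}{n^3}\right)^{1/4}.
\]
Since $L$ and $\delta$ depend only on $k$, $C$, and $\eps$, the lemma follows.
\end{proof}

\subsection{Covering by progressions}

The theorems of Balog--Szemer\'edi--Gowers and Freiman~\cite[Chapters~2 and~5]{TV} together give the following. For every $c>0$ there is an $M_0$, independent of $d$, such that each finite set $S'\subseteq\R^d$ with $E(S')\ge c|S'|^3$ has at least $|S'|/M_0$ points in a set $\varphi(\Pi)$, where $\varphi$ is affine and $\Pi\subseteq\Z^r$ is a box with $r\le M_0$ and $|\Pi|\le M_0|S'|$.

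\begin{proposition}\label{prop-cover}
For all $k$, $C\ge1$, and $\eps>0$ there is an $M$ such that every $(k,C)$-admissible set is $(M,\eps)$-lattice-like.
\end{proposition}
\begin{proof}
Let $S$ be $(k,C)$-admissible with $n$ points. Take $c$ from Lemma~\ref{lem-energy} for $\eps/2$, and take the corresponding $M_0$. As long as more than $\eps n/2$ points of $S$ are uncovered, we can cover at least $\eps n/(2M_0)$ of them by a further set $\varphi(\Pi)$. After at most $t=\lceil2M_0/\eps\rceil$ steps, we obtain sets $\varphi_i(\Pi_i)$, with $\Pi_i$ of dimension at most $M_0$ and $|\Pi_i|\le M_0n$, that cover all but at most $\eps n/2$ points of $S$.

The sets $Y_i=\{z\in\Pi_i\colon\varphi_i(z)\in S\}$ are $k$-filled, because $S$ is. Apply Corollary~\ref{cor-box}(b) with error $\eps/(2tM_0)$ to get sets $Y_i^*$, and let $S^*=\bigcup_i\varphi_i(Y_i^*)$. The number and the ranks of the convex progressions forming $S^*$ are bounded in terms of $k$, $C$, and $\eps$. Every point of $S\triangle S^*$ is uncovered or belongs to some $\varphi_i(Y_i\triangle Y_i^*)$. Thus $|S\triangle S^*|\le\eps n/2+\eps n/2$.
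\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-inverse}]
For every $m$, the set $X=\{j/(8m)\colon j=0,\dots,m-1\}$ is $17$-spread. The set $S\times X\times\Z^2$ is derived from $S\times\Z^3$, so its Helly number is at most $k$. Lemma~\ref{lem-filled}, applied to $S\times X$ with $Z=\Z^2$ and $g=1$, shows that $S$ is $(2k,17)$-admissible. Now use Proposition~\ref{prop-cover}. The statement about discrete sets follows, since $(S\cap K)\times\Z^3$ is derived from $S\times\Z^3$ for every convex set $K$.
\end{proof}

\section{Proof of Theorem~\ref{thm-growth}}

In the last proof, the integers supplied a spread set and a copy of $V_k$. We now derive both from $A^r$, by discrete versions of Kaufman's argument for random projections~\cite{Kaufman}. Implied constants in this section depend only on $r$.

Let $J$ be a long interval with $|A\cap J|\ge|J|^\gamma$. Let $\mathcal P$ be either the family of all subintervals of $J$, or the family of all arithmetic progressions in $J$. Choose a nonempty $P\in\mathcal P$ maximizing $|A\cap P|/|P|^{\gamma/2}$. The maximum is at least $|J|^{\gamma/2}$, so $N=|P|$ tends to infinity with $|J|$. Write $P=\{x_0+g_0i\colon0\le i<N\}$ and put
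\[
D=\{i\colon0\le i<N,\ x_0+g_0i\in A\}.
\]
Then $|D|\ge N^{\gamma/2}$, and so $|D|^r\ge N^3$.

Let $z$ and $z'$ be independent uniform elements of $D^r$, and let $u=z-z'$. Let $g$ and $t$ be positive integers, with $g=1$ if $\mathcal P$ consists of intervals. Given $z'$, the condition $u_i\in g\{-t,\dots,t\}$ confines $x_0+g_0z_i$ to a member of $\mathcal P$ with at most $3t$ elements. By the choice of $P$, this has probability at most $(3t/N)^{\gamma/2}$. Since $r\gamma/2\ge3$, we get
\begin{equation}\label{eq-nonconc}
\Pr\bigl(u\in g\{-t,\dots,t\}^r\bigr)\le(3t/N)^3.
\end{equation}

\subsection{Spread sets}

\begin{lemma}\label{lem-spread}
There are a constant $C$ and arbitrarily large $C$-spread sets derived from $A^r$.
\end{lemma}
\begin{proof}
Let $\mathcal P$ consist of intervals, so that $D^r$ is derived from $A^r$. Choose $\lambda\in[0,1]^r$ uniformly, and put
\[
X=\{\lambda\cdot z/(8rN)\colon z\in D^r\}\subseteq[0,1/8].
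\]
Almost surely, $X$ has $m=|D|^r$ elements. For fixed $u\ne0$, the event $|\lambda\cdot u|\le8rN/m$ has probability at most $16rN/(m\|u\|_\infty)$. Splitting into the ranges $t\le\|u\|_\infty<2t$, where $t\le N$ is a power of two, we obtain from~\eqref{eq-nonconc} that
\[
\E\,\frac{1_{u\ne0}}{\|u\|_\infty}\le\sum_t\frac1t\left(\frac{6t}N\right)^3=O(1/N).
\]
The expected number of ordered pairs in $X$ at distance at most $1/m$ is thus $m+m^2\cdot O(1/m)=O(m)$. Some choice of $\lambda$ gives the required set.
\end{proof}

\subsection{Arithmetic progressions}

\begin{lemma}\label{lem-ap}
For every $\ell$ there is a $\lambda\in\Z^r$ such that $\lambda\cdot A^r=\{\lambda\cdot x\colon x\in A^r\}$ contains an arithmetic progression of length $\ell$.
\end{lemma}
\begin{proof}
Let $\mathcal P$ consist of all progressions, and choose $\lambda\in\{1,\dots,N\}^r$ uniformly. Fix a possible value $u\ne0$ and write $u=gu'$, where $g\ge1$ and $u'$ is primitive. Let $h=\|u'\|_\infty=|u_j'|<N$. If $\lambda\cdot u=0$, then $\sum_{i\ne j}\lambda_iu_i'\equiv0\pmod h$, and $\lambda_j$ is determined by the other coordinates. The congruence has $h^{r-2}$ solutions modulo $h$, and each $\lambda_i$ takes a given residue with probability at most $2/h$. So $\lambda\cdot u=0$ has probability at most $2^{r-1}/(Nh)$.

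If $t\le h<2t$, then $g\le N/t$. Summing over $g$ and over the powers of two $t\le N$, and using~\eqref{eq-nonconc}, we get
\[
\Pr(\lambda\cdot z=\lambda\cdot z')\le|D|^{-r}+\sum_t\frac Nt\left(\frac{6t}N\right)^3\frac{2^{r-1}}{Nt}=O(N^{-2}).
\]
Fix a $\lambda$ for which this bound holds. By the Cauchy--Schwarz inequality, $\lambda\cdot D^r$ has $\Omega(N^2)$ elements, and they are all integers in $[0,rN^2]$. For large $N$, Szemer\'edi's theorem~\cite{Szemeredi} gives a progression of length $\ell$ in $\lambda\cdot D^r$. The set $\lambda\cdot A^r$ contains a translate of $g_0\lambda\cdot D^r$, so we are done.
\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Theorem~\ref{thm-growth}]
Let $k=\max\{3,H(S\times A^{3r})\}$. By Lemma~\ref{lem-ap}, some set $\lambda\cdot A^r$ contains a progression of length $k^2+1$, with difference $g\ge1$, say. Then $Z=(\lambda\cdot A^r)^2\subseteq\Z^2$ contains a translate of $gV_k$.

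Let $K$ be bounded and convex, and let $X$ be any of the sets from Lemma~\ref{lem-spread}. The set $(S\cap K)\times X\times Z$ is derived from $S\times A^{3r}$, so its Helly number is at most $k$. By Lemma~\ref{lem-filled}, the set $S\cap K$ is $(2gk,C)$-admissible. As $g$, $k$, and $C$ do not depend on $K$, the theorem follows from Proposition~\ref{prop-cover} and from Lemma~\ref{lem-energy} with $\eps=1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-examples}]
In the first case, $|A\cap[1,N]|\ge c_1N/\log N$ for some $c_1>0$ and infinitely many $N$. The energy of the set of all primes up to $N$ is $O(N^3/\log^4N)$ by a classical sieve bound~\cite[Chapter~7]{Nathanson}. In the second case, $A\cap[0,3^j)$ has $2^j$ elements and energy $6^j$. In both cases $A$ satisfies the growth condition of Theorem~\ref{thm-growth} for some $\gamma$, while $S=A$ violates its conclusion about energy. Hence $H(A^{3r+1})=\infty$, and the same holds in higher dimensions by~\eqref{eq-rules}.
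\end{proof}

\section{Proof of Theorem~\ref{thm-three}}\label{sec-three}

Suppose that $H(A^3)\le k$. Since $A$ contains a progression of length $k^2+1$, the set $Z=A^2$ contains a translate of $gV_k$ for some $g\ge1$. By Lemma~\ref{lem-filled}, the set $A$ is $2gk$-filled, and so is $A\cap J$ for every interval $J$. Corollary~\ref{cor-box}(a) shows that $A$ is almost periodic.

For the second part, let $R=\{n\in\Z\colon\{\sqrt2n^2\}<1/2\}$ and $f=1_R-1/2$. Weyl's estimate for quadratic exponential sums gives
\[
\sup_\beta\Bigl|\sum_{n=1}^Nf(n)e(\beta n)\Bigr|=o(N).
\]
Thus $\sum_{n\le N}f(n)(1_R(n)-p(n))=N/4+o(N)$, uniformly over trigonometric polynomials $p$ of any fixed size. So $R$ is not almost periodic. Neither is $A=(2\Z+1)\cup2R$, as we see by restricting $1_A$ to the even numbers.

Every lattice-like set of integers is almost periodic. Indeed, a union $S^*\subseteq\R$ of at most $M$ convex progressions of rank at most $M$ has $H(S^*\times\Z^2)\le M2^{M+2}$. By Lemma~\ref{lem-filled}, it is $M2^{M+3}$-filled, and so Corollary~\ref{cor-box}(a) applies to $S^*\cap J$ with constants independent of $J$. It follows that $A$ is not lattice-like.

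Finally, we show that every set $S$ with $(2\Z+1)^2\subseteq S\subseteq\Z^2$ has $H(S)\le10$. This applies to $A^2$ and to $A\times\Z$. The argument is the one used by Dillon~\cite{Dillon24} for the non-primes. A polygon that is empty in $S$ has no point of $(2\Z+1)^2$ in its interior. By Hurkens's flatness theorem~\cite{Hurkens}, its lattice width with respect to $2\Z^2$ is at most $1+2/\sqrt3$. So for some nonzero $u\in\Z^2$, the values of $u\cdot x$ on the polygon lie in an interval of length $2+4/\sqrt3<5$. The vertices then lie on at most five parallel lines, and there are at most ten of them. \qed

\section{Proof of Proposition~\ref{prop-gaps}}

Put $g_n=a_{n+1}-a_n$, and suppose that $g_n\to\infty$ and $\liminf g_n/a_n=0$. As in~\cite{Dillon21}, we look for empty polygons next to the diagonal. Apply the shear $(x,y)\mapsto(x,y-x)$ to $A^2$. The lowest point above the horizontal axis in the column $x=a_n$ is then $p_n=(a_n,g_n)$.

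Call $n$ a \emph{record} if $g_{n'}>g_n$ for all $n'>n$. Records exist, since $g_n\to\infty$. We construct records $n_1<n_2<\cdots$ such that the segments $p_{n_i}p_{n_{i+1}}$ have positive and strictly decreasing slopes, and such that $p_n$ lies strictly above $p_{n_i}p_{n_{i+1}}$ whenever $n_i<n<n_{i+1}$.

Let $n_1$ be any record. Given $n_i$, choose $\sigma>0$ smaller than the slope of the previous segment, if there is one. Let $m>n_i$ be the first index for which $p_m$ lies on or below the ray of slope $\sigma$ from $p_{n_i}$. It exists because $\liminf g_n/a_n=0$. Let $n_{i+1}$ be the last index at which $g_n$ attains its minimum over $n\ge m$. This index is a record, and $g_{n_i}<g_{n_{i+1}}\le g_m$, so the new segment has slope in $(0,\sigma]$. The points $p_n$ with $n_i<n<m$ lie strictly above the ray. Those with $m\le n<n_{i+1}$ have height at least $g_{n_{i+1}}$. In both cases they lie strictly above the new segment.

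For every $k\ge3$, the points $p_{n_1},\dots,p_{n_k}$ are the vertices of a convex polygon that lies strictly above the horizontal axis and on or below the constructed chain. This polygon is empty in the sheared copy of $A^2$. By Proposition~\ref{prop-hoffman}, we have $H(A^2)=\infty$. \qed

\end{document}
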